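\documentclass[reqno]{amsproc}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\PQ}{P\overline{\mathcal Q}_g}
\newcommand{\Ch}{\widehat{C}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\m}{{\mathfrak m}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Symmetric square and the Prym class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Korotkin and Zograf used Bergman tau functions to compute the Hodge and Prym classes on the moduli space of quadratic differentials. We give a short algebraic proof of their formulas that needs no tau functions, no Grothendieck--Riemann--Roch theorem and no prior relation between tautological classes. The divisor of degenerate differentials is the discriminant of a trace form, and the coefficients come from the first three terms of a quadratic sequence attached to the symmetric square of the universal curve.
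\end{abstract}

\maketitle

\section{Introduction and statement of results}

Relations between the Hodge class and boundary divisors are usually obtained either from the asymptotics of a transcendental section of the Hodge line bundle or from the Grothendieck--Riemann--Roch theorem. Korotkin and Zograf \cite{KZ} applied the first method to the moduli space of quadratic differentials, the sections being two Bergman tau functions. With Sauvaget \cite{KSZ} they later extended the result to $n$-differentials and gave an algebro-geometric proof. That proof computes the Euler class of a jet bundle on the universal curve and takes as input the relations that Mumford \cite{M} derived by the second method. Basok's computation for Hitchin spectral covers \cite{Ba} relies on Mumford's relations as well. Here we prove the theorem of \cite{KZ} using neither method.

Let $g\geq 2$, let $\pi$ be the universal curve over the moduli stack $\Mb_g$ of stable complex curves, and let $\omega$ be its relative dualizing sheaf. The bundle $\PQ\to\Mb_g$ of lines in $\pi_*\omega^2$ parameterizes pairs $(C,q)$, where $q\in H^0(C,\omega_C^2)$ is non-zero and taken up to a factor. Write $L$ for the tautological line bundle, and put $\psi=c_1(L)$ and $\lambda=c_1(\pi_*\omega)$. The classes of the boundary divisors of the stack are $\delta_0,\dots,\delta_{[g/2]}$ (so $\delta_1$ is one half of the corresponding class on the coarse space), and $\delta$ is their sum. Pullbacks are denoted by the same symbols.

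Let $D_{deg}\subset\PQ$ be the closure of the locus where $C$ is smooth and $q$ has a multiple zero, and let $\delta_{deg}$ be its class. As in \cite{KSZ}, for $g=2$ the component formed by the squares of abelian differentials is counted twice. This convention is forced, see Remark \ref{g2}.

The equation $v^2=q$ defines a double cover $f:\Ch\to C$ with the involution $\mu:v\mapsto -v$. The $\mu$-anti-invariant sections of $\omega_{\Ch}$ form the {\em Prym bundle} $\Lambda_-$, and $\lambda_P=c_1(\Lambda_-)$ is the {\em Prym class} (details are in Section \ref{secprym}). We prove the following result, which is Theorem 1 of \cite{KZ}.

\begin{theorem}\label{main}
For every $g\geq 2$, the following relations hold in $\Pic(\PQ)\otimes\Q$:
\begin{align}
\lambda&=\frac{5(g-1)}{36}\,\psi+\frac{1}{72}\,\delta_{deg}+\frac{1}{12}\sum_{i=0}^{[g/2]}\delta_i\;,\label{H}\\
\lambda_P&=\frac{11(g-1)}{36}\,\psi+\frac{13}{72}\,\delta_{deg}+\frac{1}{12}\sum_{i=0}^{[g/2]}\delta_i\;.\label{P}
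\end{align}
\end{theorem}

Put $\lambda_n=c_1(\pi_*\omega^n)$ for $n\geq1$. As observed in \cite{KZ}, Theorem \ref{main} implies the case $n=2$ of Mumford's formula
\begin{equation}\label{Mum}
\lambda_n=(6n^2-6n+1)\,\lambda-\binom n2\,\delta\;.
\end{equation}
To quote (\ref{Mum}) would therefore be to assume a substantial part of the theorem. We obtain it along the way, from the fact that a quadratic sequence is determined by its first three terms.

Several ingredients are borrowed. The idea of extracting Riemann--Roch formulas from the permutation of the factors of a product is due to Nori \cite{N}. R\"ossler \cite{R} developed it for the determinant of cohomology of a {\em smooth} morphism, and obtained $\lambda_2=13\lambda$ for families of smooth curves. His is the closest earlier argument to Section \ref{secsym}. Lemma \ref{poly} is a version of the polynomiality theorems of Snapper \cite{S} and Knudsen--Mumford \cite{KM}, the blow-up of the diagonal of a nodal family was studied by Ran \cite{Ran}, and Lemma \ref{prym} appears at the end of \cite{KZ}. We prove what we use from all of these. Our contribution is to carry the permutation argument across the nodal fibers, where it produces the boundary term by a count of monomials, and to replace the intersection theory on the universal curve by a single discriminant.

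In Section \ref{seccover} we express $\lambda_P$ and $\delta_{deg}$ through $\psi$ and the classes $\lambda_n$. In Section \ref{secsym} we construct the quadratic sequence and find its first terms. Section \ref{secproof} puts the two together.

\section{The double cover and its branch divisor}\label{seccover}

\subsection{Preliminaries}
By \cite{DM}, $\Mb_g=[B/G]$, where $B$ is the smooth quasi-projective variety of tricanonically embedded stable curves and $G=PGL_{5g-5}$. Near a node, the universal curve $\pi:X\to B$ has the analytic form
$$(x,y,t_2,\dots,t_m)\mapsto(xy,t_2,\dots,t_m).$$
Thus $X$ is smooth, and the nodes form a smooth subvariety $N\subset X$ with ideal $\m=(x,y)$. It maps finitely and birationally onto the boundary divisor, whose class is $\delta$.

Likewise $\PQ=[P/G]$, where $P\to B$ is the bundle of lines in $\pi_*\omega^2$. For a connected group without non-trivial characters, a line bundle on a variety has at most one linearization \cite[Proposition 1.4]{GIT}. Hence the maps $\Pic(\Mb_g)\to\Pic(B)$ and $\Pic(\PQ)\to\Pic(P)$ are injective. From now on we work on the smooth varieties $B$ and $P$, where closed subsets of codimension at least $2$ can be ignored.

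Let $U\subset P$ be the open set where $q$, as a section of $\omega_C^2$, does not vanish at the nodes and has only zeros of order at most $2$.

\begin{lemma}\label{generic}
The complement of $U$ has codimension at least $2$. At a general point of each boundary divisor, $q$ has only simple zeros. At a general point of each component of $D_{deg}$ it has exactly one double zero, except on the component of squares in genus $2$, where it has two.
\end{lemma}

\begin{proof}
On a stable curve, $\omega_C^2$ has no base points. Indeed, $H^1(\m_x\omega_C^2)$ is dual to $\Hom(\m_x,\omega_C^{-1})$. This is $H^0(\omega_C^{-1}(x))$ if $x$ is a smooth point, and $H^0(\nu^*\omega_C^{-1})$ if $x$ is a node and $\nu$ is the normalization at $x$. Both spaces vanish for degree reasons. By Bertini's theorem, a general $q$ on any stable curve has only simple zeros, away from the nodes. It remains to consider smooth curves.

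Let $g\geq3$, and let $K$ be a canonical divisor. An effective divisor $A$ imposes $\deg A-h^0(A-K)$ conditions on $q$. For $A=3x$ this number is $3$. For $A=2x+2y$ it is $4$, unless $A\sim K$; in that case it is $3$, and such pairs $(x,y)$ form at most a curve. So the differentials with a zero of order at least $3$, or with two multiple zeros, have codimension at least $2$.

For $g=2$ the divisor of $q$ is the preimage of a pair of points under the hyperelliptic map $C\to\PP^1$. In the plane of such pairs, $D_{deg}$ consists of six lines (one of the points is a branch point) and the smooth conic of squares (the points coincide). With finitely many exceptions, the orders of the zeros are $(2,1,1)$ on the lines and $(2,2)$ on the conic.
\end{proof}

\subsection{The Prym bundle}\label{secprym}
For $(C,q)\in U$ the curve $\Ch$ is stable. It is unramified over the nodes of $C$, it has a node $v^2=z^2$ over each double zero, it is connected, and $\omega_{\Ch}\cong f^*\omega_C^2$ is ample.

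The tautological differential is a section of $\omega^2\otimes L^{-1}$ on $X_U=X\times_BU$. To form the family of covers we choose, locally on $U$, a square root $T$ of $L$. Two choices are locally isomorphic, and the isomorphism is unique up to a sign, which acts on the cover as $\mu$. So $(\det\Lambda_-)^2$ is a well-defined line bundle on $U$, and $\lambda_P$ is one half of its class in $\Pic(U)=\Pic(P)$.

\begin{lemma}\label{prym}
We have $\lambda_P=\lambda_2-\frac32(g-1)\,\psi$.
\end{lemma}

\begin{proof}
By construction $f_*\Oc=\Oc\oplus(\omega^{-1}\otimes T)$, with $\mu$ acting by $1$ and $-1$ on the summands. By duality for the finite map $f$, the direct image of the relative dualizing sheaf of the covers is
$$\mathcal{H}om(f_*\Oc,\omega)=\omega\oplus(\omega^2\otimes T^{-1}).$$
Hence $\Lambda_-=\pi_*\omega^2\otimes T^{-1}$, naturally in $T$. The rank is $3g-3$, so $(\det\Lambda_-)^2=(\det\pi_*\omega^2)^2\otimes L^{3-3g}$.
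\end{proof}

\subsection{The discriminant}
Let $Z\subset X_U$ be the zero divisor of the tautological differential. It is finite and flat over $U$, so $\mathcal A=\pi_*\Oc_Z$ is a locally free sheaf of algebras.

\begin{lemma}\label{disc}
We have $\delta_{deg}=-2c_1(\mathcal A)=2\lambda_3-2\lambda-10(g-1)\,\psi$.
\end{lemma}

\begin{proof}
The determinant of the trace form $(a,b)\mapsto{\rm tr}(ab)$ is a section of $(\det\mathcal A)^{-2}$. It vanishes exactly where the fiber of $Z$ is non-reduced. By Lemma \ref{generic}, its divisor has the same components as $D_{deg}$; in particular, it contains no boundary divisor.

To find the multiplicities, let $(C,q)$ be a general point of a component, and restrict to the transversal line $(C,q+tw)$ with $w\in H^0(C,\omega_C^2)$ general. Near a double zero of $q$ choose a coordinate $z$ with $q/w=z^2$. There $Z$ has the equation $z^2+t=0$, and the trace form has determinant $-4t$ in the basis $1,z$. Simple zeros contribute units. So the multiplicity is the number of double zeros, and Lemma \ref{generic} gives the first equality.

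The ideal of $Z$ is $\omega^{-2}\otimes L$. Taking direct images and using Serre duality, we get the exact sequence
$$0\to\Oc_U\to\mathcal A\to(\pi_*\omega^3)^\vee\otimes L\to(\pi_*\omega)^\vee\to0 .$$
Since $\pi_*\omega^3$ has rank $5g-5$, it follows that $c_1(\mathcal A)=-\lambda_3+5(g-1)\psi+\lambda$.
\end{proof}

\section{The symmetric square}\label{secsym}

\subsection{Finite differences}
For a projective morphism $h:W\to B$ and a coherent sheaf $F$ on $W$, put
$$d(F)=\sum_i(-1)^i\,c_1(R^ih_*F)\in\Pic(B).$$
This class is additive in exact sequences. By Serre duality, $d(\omega^n)=\lambda_n$ for $n\geq1$ and $d(\Oc_X)=\lambda$, so we set $\lambda_0=\lambda$. Recall also that $c_1$ of a torsion sheaf on $B$ is the sum of the divisorial components of its support, each weighted by the length of the sheaf at its generic point.

\begin{lemma}\label{poly}
Let $M$ be a line bundle on $W$, and suppose that $\dim\Supp F\leq\dim B-2+k$, where $k\geq0$. Then the $k$-th differences of the sequence $d(F\otimes M^n)$ vanish.
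\end{lemma}

\begin{proof}
For $k=0$ all direct images are supported in codimension at least $2$, so the sequence is zero. For $k>0$ write $M=A_1\otimes A_2^{-1}$ with $A_1,A_2$ very ample. General sections of $A_1$ and $A_2$ vanish at no associated point of $F$. They embed $F\otimes A_2^{-1}$ into $F\otimes M$ and into $F$, with cokernels $F_1$ and $F_2$ whose supports have smaller dimension. Then
$$d(F\otimes M^{n+1})-d(F\otimes M^n)=d(F_1\otimes M^n)-d(F_2\otimes M^n),$$
and we conclude by induction on $k$.
\end{proof}

\subsection{Definition of the sequence}
Let $Y=X\times_BX$, let $\sigma:\Yt\to Y$ be the blow-up of the diagonal, and let $E\subset\Yt$ be the preimage of the diagonal. The exchange of the factors lifts to an involution $\iota$ of $\Yt$, which acts freely outside $E$.

Near a point of the diagonal outside $N$, the map $\sigma$ is an isomorphism. If $z_1,z_2$ are the two copies of a fiber coordinate, then $E$ is given by $\xi=z_1-z_2=0$, and $\iota$ changes the sign of $\xi$.

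Near a point of $N$, the space $Y$ is given by $x_1y_1=x_2y_2$ (we omit the parameters $t_2,\dots,t_m$). Substituting $x_{1,2}=x\pm\xi$ and $y_{1,2}=y\pm\eta$, we get
\begin{equation}\label{cone}
Y=\{x\eta+y\xi=0\}.
\end{equation}
The diagonal is $\{\xi=\eta=0\}$, and the exchange changes the signs of $\xi$ and $\eta$. One chart of $\Yt$ has coordinates $x,s,\xi$, with
\begin{equation}\label{chart}
\eta=s\xi,\qquad y=-sx,\qquad E=\{\xi=0\},\qquad \iota(x,s,\xi)=(x,s,-\xi),
\end{equation}
and the other chart is symmetric to it.

We read off two facts. First, the projection $\beta:E\to X$, given by $(x,s)\mapsto(x,-sx)$, is the blow-up of $X$ along $N$. We denote its exceptional divisor by $e$. Second, near every point of $E$ the space $\Yt$ is smooth and $\iota$ is the reflection $\xi\mapsto-\xi$ in $E$.

Consider the quotient $\rho:\Yt\to S=\Yt/\iota$, a modification of the relative symmetric square of $X$. Splitting functions into even and odd parts gives
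$$\rho_*\Oc_{\Yt}=\Oc_S\oplus M .$$
The sheaf $M$ is a line bundle, because $\rho$ is \'etale outside $E$ and $M$ is generated by $\xi$ near $E$. Identify $E$ with its image in $S$, which has the local equation $\xi^2=0$. Multiplication of functions gives
\begin{equation}\label{MM}
M^2=\Oc_S(-E),\qquad \rho^*M=\Oc_{\Yt}(-E).
\end{equation}
Now put
$$a_n=d(M^n)-d(M^{n+1}).$$
Since $\dim S=\dim B+2$, Lemma \ref{poly} with $k=4$ shows that {\em the third differences of the sequence $a_n$ vanish}.

\subsection{The first terms}
The term $a_0$ comes from the K\"unneth formula, and the next ones from restriction to $E$.

\begin{lemma}\label{first}
We have $a_0=2\lambda$.
\end{lemma}

\begin{proof}
The quadric cone (\ref{cone}) is normal, so $\sigma_*\Oc_{\Yt}=\Oc_Y$. Locally over $Y$, the blow-up is a closed subscheme of $Y\times\PP^1$. So its only possible higher direct image, $R^1\sigma_*\Oc_{\Yt}$, is a quotient of $R^1{\rm pr}_{*}\Oc_{Y\times\PP^1}=0$. Therefore the direct images of $\Oc_S$ and $M$ on $B$ are the invariant and anti-invariant parts of those of $\Oc_Y$.

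Let $V=R^1\pi_*\Oc_X$, a vector bundle of rank $g$ with $c_1(V)=-\lambda$. By the K\"unneth formula, the direct images of $\Oc_Y$ in degrees $0,1,2$ are
$$\Oc_B,\qquad V\oplus V,\qquad V\otimes V .$$
The involution fixes $\Oc_B$, exchanges the two copies of $V$, and sends $a\otimes b$ to $-b\otimes a$. The invariant parts are thus $\Oc_B,\,V,\,\bigwedge^2V$, and the anti-invariant parts are $0,\,V,\,\Sym^2V$. Hence
$$a_0=c_1({\textstyle\bigwedge^2}V)-c_1(\Sym^2V)=-(g-1)\lambda+(g+1)\lambda=2\lambda .$$
\end{proof}

\begin{lemma}\label{sum}
For $n\geq0$ we have $a_n+a_{n+1}=\lambda_n-\binom{n+1}{2}\,\delta$.
\end{lemma}

\begin{proof}
By (\ref{MM}),
$$a_n+a_{n+1}=d(M^n)-d(M^{n+2})=d(M^n|_E),$$
and $M|_E$ is the conormal bundle of $E$ in $\Yt$. The conormal sheaf of the diagonal in $Y$ is $\Omega_{X/B}$, so $M|_E$ is a quotient of $\beta^*\Omega_{X/B}$.

Near a node $\omega$ is generated by $dx/x=-dy/y$, so the image of the natural map $\Omega_{X/B}\to\omega$ is $\m\omega$. Thus the line bundle $(\beta^*\omega)(-e)$ is also a quotient of $\beta^*\Omega_{X/B}$. On a variety, a sheaf of generic rank one has at most one invertible quotient, namely its quotient by torsion. It follows that $M|_E=(\beta^*\omega)(-e)$.

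As $\beta$ is the blow-up of a smooth variety along a smooth center, for $n\geq0$ we have $\beta_*\Oc_E(-ne)=\m^n$, and the higher direct images vanish. Therefore
$$d(M^n|_E)=d(\m^n\omega^n)=\lambda_n-d(\omega^n/\m^n\omega^n).$$
The last sheaf is supported on $N$. Its generic length is $\binom{n+1}{2}$, the number of monomials in $x,y$ of degree less than $n$. So it contributes $\binom{n+1}{2}\delta$.
\end{proof}

\section{The Hodge and Prym classes}\label{secproof}

\begin{corollary}\label{mumford}
Formula (\ref{Mum}) holds for all $n\geq 1$. In particular,
$$\lambda_2=13\lambda-\delta,\qquad\lambda_3=37\lambda-3\delta .$$
\end{corollary}

\begin{proof}
Since $\lambda_0=\lambda_1=\lambda$, Lemma \ref{first} and the cases $n=0,1$ of Lemma \ref{sum} give
$$a_0=2\lambda,\qquad a_1=-\lambda,\qquad a_2=2\lambda-\delta .$$
The third differences vanish, so $a_n=(2-3n)\lambda+\binom n2(6\lambda-\delta)$. Hence $a_n+a_{n+1}=(6n^2-6n+1)\lambda-n^2\delta$, and Lemma \ref{sum} yields (\ref{Mum}).
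\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Substituting Corollary \ref{mumford} into Lemmas \ref{disc} and \ref{prym}, we obtain
\begin{align}
\delta_{deg}&=72\lambda-6\delta-10(g-1)\,\psi\;,\label{A}\\
\lambda_P&=13\lambda-\delta-\tfrac32(g-1)\,\psi\;.\label{Bq}
\end{align}
Solving (\ref{A}) for $\lambda$ gives (\ref{H}). Inserting (\ref{H}) into (\ref{Bq}) gives (\ref{P}), because $\frac{65}{36}-\frac32=\frac{11}{36}$ and $\frac{13}{12}-1=\frac1{12}$.
\end{proof}

\begin{remark}\label{g2}
For $g=2$, restrict (\ref{H}) to the plane $\PP H^0(C,\omega_C^2)$ over a smooth curve. It says that $\delta_{deg}$ has degree $10$. The six lines and the conic of Lemma \ref{generic} have total degree $8$. So the theorem would fail for the reduced divisor, and the conic has to be counted twice, as in \cite{KSZ}. For $g\geq3$, $\delta_{deg}$ is the class of the reduced divisor.
\end{remark}

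\begin{remark}
No division was used in proving (\ref{Mum}) and (\ref{A}). Both therefore hold in the integral Picard groups of the moduli stacks.
\end{remark}

\end{document}
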